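\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{subsection}

\newcommand\cu{\underline{C}}
\newcommand\eu{\underline{E}}
\newcommand\au{\underline{A}}
\newcommand\hw{{\underline{Hw}}}
\newcommand\ca{{\mathcal{A}}}
\newcommand\z{{\mathbb{Z}}}
\newcommand\id{\operatorname{id}}
\newcommand\opp{^{op}}
\newcommand\hg{\widehat{G}}
\DeclareMathOperator\adfu{AddFun}
\DeclareMathOperator\pure{Pure}
\DeclareMathOperator\cok{Coker}
\DeclareMathOperator\ke{Ker}
\DeclareMathOperator\imm{Im}

\begin{document}

\title{On weight presentations and a short proof of the classification of pure functors}
\author{Claude}
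\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Bondarko says that pure homological functors on a triangulated category with a weight structure are equivalent to additive functors on its heart, and that weight complexes compute them. We deduce this theorem, in full generality, directly from the axioms. A functor on the heart is extended in two steps, by a kernel and then by a cokernel, and one proposition justifies both steps. The proof needs no weak homotopy category, no exactness property of weight complexes, no spectral sequence, and no octahedral axiom.

The two-term presentations used for this purpose also give the conservativity theorem for weight-exact functors in a few lines.
\end{abstract}

\tableofcontents

\section*{Introduction}

This note concerns the central result of M. Bondarko's paper \cite{bwc}, the classification of {\it pure} functors (Theorem 2.1.2 of ibid.). Let $\cu$ be a triangulated category with a weight structure $w$ in the sense of \cite{bws} and \cite{pauk}. A homological functor from $\cu$ into an abelian category $\au$ is pure if it vanishes on $\cu_{w\ge 1}$ and on $\cu_{w\le -1}$. The theorem states that for each additive functor $\ca$ from the heart $\hw$ into $\au$ the formula
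$$M\mapsto H^0\bigl(\ca(t(M))\bigr),$$
where $t(M)$ is a weight complex of $M$, defines a pure functor. It also states that this construction is an equivalence between the two categories of functors. Here $w$ may be unbounded and degenerate, $\cu$ need not have an enhancement, and $\au$ is arbitrary.

The proof in \cite{bwc} starts from the formula, and relies on three pieces of theory. The formula is functorial because $t$ is a functor into a category of complexes modulo ``weak homotopy'' (Proposition 1.3.4(4--6) and the appendices of ibid.). It is homological because $t$ is ``weakly exact'' (Proposition 1.3.4(9)); this is shown by building compatible towers for the vertices of a triangle out of $3\times 3$ diagrams (Proposition 1.2.4(12)). Lastly, all pure functors arise in this way because of the weight spectral sequence of \cite{bws}. When $\cu$ has a model one can work with an exact weight complex functor instead; cf. \cite[\S2.2]{ks}, \cite{sos}, and \cite{np}. However, this does not cover an arbitrary $\cu$.

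We prove the equivalence first, without any complexes. We factor the restriction to the heart through the inclusions
$$\hw\ \subset\ \cu_{w\le 0}\ \subset\ \cu,$$
and on the middle category we consider {\it half exact} functors. Up to duality, the two restrictions are then instances of a single statement (Proposition \ref{pext}). Its proof extends a functor by taking a cokernel, and checks exactness with the help of one auxiliary triangle. Once a pure extension of $\ca$ is known to exist, the textbook computation of cellular homology identifies it with the formula above. So the functoriality and the exactness of that formula need no separate verification.

The cokernel construction is the classical one from the theory of finitely presented functors \cite{freyd}, \cite{krause}. The cellular computation was already used in a special case of the theorem by S. Kelly and S. Saito \cite{ks}. Our contribution is the two-step reduction; Remark \ref{rcred} gives precise attributions.

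The text is organized as follows.

In \S\ref{sw} we introduce {\it weight presentations} and recall what a weight complex is. As a first application we reprove the other main general result of \cite{bwc}, the conservativity theorem for weight-exact functors (Theorem 1.5.1 of ibid.).

In \S\ref{sp} we prove the extension statement and deduce the classification of pure functors (Theorem \ref{tpure}).

No result on weight structures is quoted without proof.

\section{On weight structures: presentations, complexes, and conservativity}\label{sw}

In \S\ref{snot} we fix our terminology.

In \S\ref{spres} we recall the axioms of weight structures and define weight presentations.

\S\ref{swc} contains the definition of weight complexes, which enter the formulation of Theorem \ref{tpure}.

In \S\ref{scons} we treat weight-exact functors; \S\ref{sp} does not depend on this subsection.

\subsection{Terminology}\label{snot}

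\begin{itemize}
\item Throughout, $\cu$ and $\cu'$ are triangulated categories and $\au$ is an abelian one. A class of objects is identified with the full subcategory that it spans. The notation $X\perp Y$ means $\cu(X,Y)=0$.

\item By a {\it triangle} $X\to Y\to Z$ we mean the first two arrows of a distinguished triangle. In this situation $Y$ is an {\it extension} of $Z$ by $X$, and $X$ is a {\it fibre} of $Y\to Z$.

\item Let $\eu$ be a full additive subcategory of $\cu$. An additive functor $G:\eu\to \au$ is {\it half exact} if $G(X)\to G(Y)\to G(Z)$ is exact for each triangle $X\to Y\to Z$ whose three terms lie in $\eu$. For $\eu=\cu$ these are the {\it homological} functors. {\it Cohomological} functors into $\au$ are homological functors into $\au\opp$.

\item Categories of functors are allowed to be large; their morphisms are all natural transformations.
\end{itemize}

\subsection{Weight structures and weight presentations}\label{spres}

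We follow the homological convention of \cite{bwc}.

\begin{defi}\label{dw}
1. A {\it weight structure} $w$ on $\cu$ consists of two classes of objects $\cu_{w\le 0}$ and $\cu_{w\ge 0}$ that are closed under retracts and have the following properties, where $\cu_{w\le n}=\cu_{w\le 0}[n]$ and $\cu_{w\ge n}=\cu_{w\ge 0}[n]$.

(i) $\cu_{w\le 0}\subset \cu_{w\le 1}$ and $\cu_{w\ge 1}\subset \cu_{w\ge 0}$.

(ii) (Orthogonality.) $X\perp Y$ for all $X\in \cu_{w\le 0}$ and $Y\in \cu_{w\ge 1}$.

(iii) For each object $M$ and each $n\in \z$ (equivalently, for $n=0$) there is a triangle $X\to M\to Y$ with $X\in \cu_{w\le n}$ and $Y\in \cu_{w\ge n+1}$. It is called an {\it $n$-weight decomposition} of $M$.

2. We put $\cu_{[m,n]}=\cu_{w\ge m}\cap \cu_{w\le n}$ and $\cu_{w=n}=\cu_{[n,n]}$. The {\it heart} of $w$ is $\hw=\cu_{w=0}$.

3. An object is {\it bounded above} (resp. {\it below}) if it lies in $\cu_{w\le n}$ (resp. $\cu_{w\ge n}$) for some $n$. It is {\it right} (resp. {\it left}) {\it degenerate} if this holds for all $n$. It is {\it bounded} if it is bounded on both sides, and $w$ is {\it bounded} if all objects are.

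4. Let $w'$ be a weight structure on $\cu'$. An exact functor $F:\cu\to \cu'$ is {\it weight-exact} if $F(\cu_{w\le 0})\subset \cu'_{w'\le 0}$ and $F(\cu_{w\ge 0})\subset \cu'_{w'\ge 0}$.
\end{defi}

Interchanging the two classes gives a weight structure $w\opp$ on $\cu\opp$, with $(\cu\opp)_{w\opp\ge n}=\cu_{w\le -n}$. This is what ``duality'' will refer to. The next lemma is standard (cf. \cite[\S1.3]{bws}).

\begin{lem}\label{lb}
1. Let $X\stackrel{h}{\to} M\to Y$ be an $n$-weight decomposition. Then $M\in \cu_{w\ge n+1}$ if and only if $h=0$, and if and only if $T\perp M$ for all $T\in \cu_{w\le n}$.

2. The classes $\cu_{w\ge n}$ and $\cu_{w\le n}$ are additive and closed under extensions.

3. Every additive functor $\hw\to \au$ is half exact.
\end{lem}
\begin{proof}
1. The first condition implies the third by orthogonality, and the third implies the second. If $h=0$ then $M$ is a retract of $Y$.

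2. This follows from the orthogonality criterion in assertion 1 and from its dual.

3. A triangle $X\to Y\to Z$ with terms in $\hw$ splits, because $Z\perp X[1]$.
\end{proof}

\begin{defi}\label{dpres}
1. Take a $0$-weight decomposition $X\stackrel{h}{\to} M\to Y$, and then a $0$-weight decomposition $P\to Y[-1]\to Z$. Let $r$ be the composition $P\to Y[-1]\to X$. We call
$$P\stackrel{r}{\to} X\stackrel{h}{\to} M$$
a {\it weight presentation} of $M$. Note that $hr=0$.

2. From now on $\eu$ stands for {\bf either} $\cu$ {\bf or} $\cu_{w\ge 0}$, and $\eu_0=\eu\cap \cu_{w\le 0}$. Thus $\eu_0=\cu_{w\le 0}$ in the first case, and $\eu_0=\hw$ in the second one.
\end{defi}

\begin{lem}\label{lpres}
Let $P\stackrel{r}{\to} X\stackrel{h}{\to} M$ be a weight presentation of $M\in \eu$.

1. The objects $P$ and $X$ lie in $\eu_0$.

2. If $H:\eu\to \au$ is half exact and vanishes on $\cu_{w\ge 1}$, then the sequence $H(P)\to H(X)\to H(M)\to 0$ is exact.

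3. Let $T\in \cu_{w\le 0}$. Then each morphism $T\to M$ factors through $h$, and each $u:T\to X$ with $hu=0$ factors through $r$.
\end{lem}
\begin{proof}
1. Both $Y[-1]$ and $Z[-1]$ lie in $\cu_{w\ge 0}\subset \eu$. Now, $X$ is an extension of $M$ by $Y[-1]$, and $P$ is an extension of $Y[-1]$ by $Z[-1]$.

2. Apply $H$ to the triangles $X\to M\to Y$, $\ Y[-1]\to X\to M$, and $P\to Y[-1]\to Z$. All their terms lie in $\eu$, and $H(Y)=H(Z)=0$.

3. This is assertion 2 for $H=\cu(T,-)$.
\end{proof}

\subsection{Weight complexes: the definition}\label{swc}

The following notions are those of \cite[\S1.3]{bwc}.

\begin{defi}\label{dtow}
1. A {\it weight Postnikov tower} (or just a {\it tower}) for $M$ consists of the following data, for all $i\in \z$: the first arrow $h_i:M_{\le i}\to M$ of an $i$-weight decomposition, a morphism $j_i:M_{\le i}\to M_{\le i+1}$ with $h_{i+1}j_i=h_i$, and a distinguished triangle
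$$M_{\le i-1}\xrightarrow{j_{i-1}} M_{\le i}\xrightarrow{c_i} M_i\xrightarrow{e_{i-1}} M_{\le i-1}[1].$$
The {\it weight complex} $t(M)$ of this tower has the terms $M^p=M_{-p}[p]$ and the differentials $d^p=c_{-p-1}[p+1]\circ e_{-p-1}[p]$. It is a complex since $e_{i-1}c_i=0$.

2. A {\it morphism of towers over} $g:M\to M'$ is a family of arrows $g_{\le i}:M_{\le i}\to M'_{\le i}$ and $g_i:M_i\to M'_i$ that, together with $g$, commute with all the $h_i$, $j_i$, $c_i$, and $e_i$. It gives the morphism of complexes $(g^p)=(g_{-p}[p])$.
\end{defi}

All that we need to know about towers is that this definition makes sense. This is well known; we include the verification for completeness.

\begin{lem}\label{ltow}
Each object has a tower, and the terms of any weight complex lie in $\hw$. For any towers for $M$ and $M'$ there is a morphism of towers over each $g:M\to M'$.
\end{lem}
\begin{proof}
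By orthogonality, the map $\cu(T,h_i)$ is surjective for $T\in \cu_{w\le i}$ and bijective for $T\in \cu_{w\le i-1}$. Surjectivity provides the $j_i$, and hence towers. It also provides $g_{\le i}$ with $h'_ig_{\le i}=gh_i$. The arrows $j'_ig_{\le i}$ and $g_{\le i+1}j_i$ have the same composition with $h'_{i+1}$, so they coincide. The axiom TR3 now supplies the $g_i$.

Next, $M_i\in \cu_{w\le i}$ by Lemma \ref{lb}(2). For $T\in \cu_{w\le i-1}$ the equality $h_ij_{i-1}=h_{i-1}$ shows that $\cu(T,j_{i-1})$ is surjective and $\cu(T[-1],j_{i-1})$ is injective. Hence $T\perp M_i$, and $M_i\in \cu_{w\ge i}$ by Lemma \ref{lb}(1).
\end{proof}

\subsection{A first application: conservativity of weight-exact functors}\label{scons}

The following statement is Theorem 1.5.1 of \cite{bwc}.

\begin{theo}\label{tcons}
Let $F:\cu\to \cu'$ be a weight-exact functor whose restriction $\hw\to \hw'$ is full and conservative. Let $M\in \cu$ and $n\in \z$.

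1. If $M$ is bounded above (resp. below), then $F(M)\in \cu'_{w'\le n}$ (resp. $F(M)\in \cu'_{w'\ge n}$) exactly when $M\in \cu_{w\le n}$ (resp. $M\in \cu_{w\ge n}$).

2. Let $F(M)=0$. If $M$ is bounded above (resp. below) then it is right (resp. left) degenerate; if it is bounded then $M=0$.

3. Let $M$ be bounded above. Suppose that $F$ kills all morphisms from $M$ into objects of $\cu_{w=i}$, for each $i$ such that $M\in \cu_{w\le i}$. Then $M$ is right degenerate.
\end{theo}
\begin{proof}
The assumptions on $F$ are self-dual. So it suffices to prove the ``bounded below'' halves of assertions 1 and 2, and the dual of assertion 3.

Suppose that $M\in \cu_{w\ge 0}$, and take a weight presentation $P\stackrel{r}{\to} X\stackrel{h}{\to} M$. Then $P,X\in \hw$ by Lemma \ref{lpres}(1). We claim that
$$F(h)=0\ \Longrightarrow\ M\in \cu_{w\ge 1}.$$
Indeed, $(F(r),F(h))$ is a weight presentation of $F(M)$. If $F(h)=0$, then Lemma \ref{lpres}(3) applied to $\id_{F(X)}$ gives a section of $F(r)$. By fullness this section is of the form $F(s)$, and by conservativity $rs$ is invertible. Since $hrs=0$, we get $h=0$, and Lemma \ref{lb}(1) proves the claim.

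Now, $F(h)$ does vanish if $F(M)\in \cu'_{w'\ge 1}$, and also if $F$ kills all morphisms from objects of $\hw$ into $M$. Applying the claim to successive shifts of $M$ we obtain the non-trivial implication of assertion 1 in the first case, and the dual of assertion 3 in the second one.

Assertion 2 follows by applying assertion 1 for all $n$. For its last part, note that $M\in \cu_{w\le n}\cap \cu_{w\ge n+1}$ forces $\id_M=0$.
\end{proof}

\begin{rema}
The idea of removing one weight at a time by lifting a splitting along $F$ is not new. In \cite{bwc} it is applied to weight complexes, after proving that these detect weights; earlier results of this type are in \cite{wild} and \cite[\S4]{bach}. For bounded weight structures on stable $\infty$-categories, Y. Fuhrmann \cite{fuhr} shows that $F$ detects weights precisely when its restriction to the heart reflects retractions and sections. We included the proof above because presentations treat all three assertions at once, whereas assertion 3 is proved in \cite{bwc} by an additional spectral sequence argument.
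\end{rema}

\section{On pure functors}\label{sp}

In \S\ref{sext} we extend half exact functors from $\eu_0$ to $\eu$.

In \S\ref{sclass} we apply this extension twice, and so classify pure functors.

\subsection{Extending half exact functors}\label{sext}

Recall that $(\eu,\eu_0)$ is either $(\cu,\cu_{w\le 0})$ or $(\cu_{w\ge 0},\hw)$.

\begin{pr}\label{pext}
Restriction to $\eu_0$ is an equivalence from the category of half exact functors $\eu\to \au$ that vanish on $\cu_{w\ge 1}$ to the category of all half exact functors $\eu_0\to \au$.
\end{pr}
\begin{proof}
{\it Construction of the inverse.} Fix a weight presentation $P\stackrel{r}{\to} X\stackrel{h}{\to} M$ of each $M\in \eu$; for $M\in \eu_0$ take $0\to M\stackrel{\id}{\to} M$. For a half exact $G:\eu_0\to \au$ put
$$\hg(M)=\cok\bigl(G(r):G(P)\to G(X)\bigr).$$
By Lemma \ref{lpres}(3), each $g:M\to M'$ has a {\it lift} $\tilde g:X\to X'$, that is, an arrow with $h'\tilde g=gh$. By the same lemma, $\tilde g r$ factors through $r'$, and so does the difference of any two lifts. Hence $G(\tilde g)$ induces a morphism $\hg(g):\hg(M)\to \hg(M')$ that depends on $g$ only. Sums and compositions of lifts are lifts, so $\hg$ is an additive functor. It is natural in $G$, and it restricts to $G$ on $\eu_0$.

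Since $\id_X$ is a lift of $h$, the morphism $\hg(h)$ is the projection $G(X)\to \hg(M)$; in particular, it is epimorphic. For $M\in \cu_{w\ge 1}$ we have $h=0$, and therefore $\hg(M)=0$.

If $G$ is the restriction of a half exact $H:\eu\to\au$ that vanishes on $\cu_{w\ge 1}$, then the morphisms $H(h)$ induce an isomorphism $\hg\cong H$ by Lemma \ref{lpres}(2), and this isomorphism is natural in $H$. So it only remains to show that $\hg$ is half exact for every half exact $G$.

{\it Exactness.} Let $L\stackrel{f}{\to} M\stackrel{g}{\to} M'$ be a triangle with terms in $\eu$. Choose a lift $\tilde g$ of $g$ and a triangle
\begin{equation}\label{ek}
K\xrightarrow{\ \binom{a}{b}\ } X\oplus P'\xrightarrow{\ (\tilde g,\ r')\ } X'.
\end{equation}

We check that $K\in \eu_0$. Being an extension of $X\oplus P'$ by $X'[-1]$, it lies in $\cu_{w\le 0}$. This settles the case $\eu=\cu$. If $\eu=\cu_{w\ge 0}$ then $X'\perp L[1]$, so $h'$ factors through $g$. By Lemma \ref{lpres}(3) we can write $h'=ghs=h'\tilde g s$ for some $s:X'\to X$, and then $\id_{X'}-\tilde g s$ factors through $r'$. Thus $(\tilde g,\ r')$ is a split epimorphism, and $K$ is a retract of $X\oplus P'\in \eu_0$.

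Consequently, $G$ takes (\ref{ek}) to an exact sequence. It follows that the image of $G(a)$ is the preimage of $\imm G(r')$ under $G(\tilde g)$. In other words, $\imm \hg(a)=\ke \hg(gh)$. As $\hg(h)$ is epimorphic, we obtain
$$\imm \hg(ha)=\ke \hg(g).$$
On the other hand, $gha=h'\tilde g a=-h'r'b=0$, so $ha$ factors through $f$. Hence $\ke \hg(g)\subset \imm \hg(f)$. The opposite inclusion holds because $gf=0$.
\end{proof}

\subsection{The classification theorem}\label{sclass}

\begin{defi}
A (co)homological functor on $\cu$ is {\it pure} if it vanishes on $\cu_{w\ge 1}$ and on $\cu_{w\le -1}$. We write $\pure(\cu,\au)$ for the category of pure homological functors $\cu\to \au$, and $\adfu(\hw,\au)$ for that of additive functors $\hw\to \au$.
\end{defi}

Now we can prove Theorem 2.1.2 of \cite{bwc}.

\begin{theo}\label{tpure}
1. Fix a weight complex $t(M)=(M^p)$ for every object $M$. For $\ca\in \adfu(\hw,\au)$ let $H^{\ca}(M)$ be the homology of the complex $(\ca(M^p))$ in degree $0$. Then morphisms of towers make $H^{\ca}$ into a homological functor $\cu\to \au$. Up to a canonical isomorphism it is independent of all choices, and it is natural in $\ca$.

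2. The functors $H^{\ca}$ are pure, and $\ca\mapsto H^{\ca}$ is an equivalence $\adfu(\hw,\au)\to \pure(\cu,\au)$. Its inverse is the restriction to $\hw$.

3. If $w$ is bounded, then a (co)homological functor on $\cu$ is pure exactly when it vanishes on $\cu_{w=i}$ for every $i\neq 0$.
\end{theo}
\begin{proof}
1, 2. {\it Restriction to the heart is an equivalence.} It is the composition of two restriction functors
$$\pure(\cu,\au)\ \longrightarrow\ \left\{\begin{array}{c}\text{half exact }\ \cu_{w\le 0}\to \au\\ \text{vanishing on }\ \cu_{w\le -1}\end{array}\right\}\ \longrightarrow\ \adfu(\hw,\au).$$
The first one is an equivalence by Proposition \ref{pext} for $\eu=\cu$, since the extra condition of vanishing on $\cu_{w\le -1}$ depends only on the restriction to $\cu_{w\le 0}$. For the second one, apply the same proposition to $(\cu\opp,w\opp)$, the target $\au\opp$, and $\eu=(\cu\opp)_{w\opp\ge 0}=(\cu_{w\le 0})\opp$. In view of Lemma \ref{lb}(3), it says that this functor is an equivalence as well.

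{\it Pure functors are computed by weight complexes.} Let $H\in \pure(\cu,\au)$, and take any tower for $M$. A cone of $h_0$ and a fibre of $h_1$ lie in $\cu_{w\ge 1}$. Hence $H(h_0)$ is epimorphic and $H(h_1)$ is monomorphic. Since $h_0=h_1j_0$, we get
$$\ke H(h_0)=\ke H(j_0)=\imm H(e_0[-1]).$$
Likewise, $H(c_0)$ and $H(c_{-1}[1])$ are monomorphic, because the fibres $M_{\le -1}$ and $M_{\le -2}[1]$ of $c_0$ and $c_{-1}[1]$ lie in $\cu_{w\le -1}$. Recall that $d^0=c_{-1}[1]\circ e_{-1}$ and $d^{-1}=c_0\circ e_0[-1]$. So $H(c_0)$ identifies $H(M_{\le 0})$ with $\ke H(e_{-1})=\ke H(d^0)$, and it carries $\ke H(h_0)$ onto $\imm H(d^{-1})$. Therefore
\begin{equation}\label{ecell}
H(M)\ \cong\ \ke H(d^0)/\imm H(d^{-1}).
\end{equation}
This isomorphism is built from $H(h_0)$ and $H(c_0)$ alone. Hence it is natural in $H$, and for any morphism of towers over $g$ it identifies $H(g)$ with the map induced by $H(g^0)$.

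{\it Conclusion.} Given $\ca$, the first step provides a pure $H$ with $H|_{\hw}\cong \ca$. Over each $g:M\to M'$ there is a morphism of towers (Lemma \ref{ltow}). By (\ref{ecell}), the map $H^{\ca}(M)\to H^{\ca}(M')$ that it induces corresponds to $H(g)$, so this map depends on $g$ only. Thus $H^{\ca}$ is a functor isomorphic to $H$; in particular, it is homological and pure. Taking $g=\id_M$ and two different towers for $M$ we obtain the canonical isomorphisms in assertion 1.

A transformation $\ca\to \ca'$ acts termwise on complexes and commutes with the maps induced by the $g^p$. Hence $\ca\mapsto H^{\ca}$ is a functor. Finally, (\ref{ecell}) gives an isomorphism $H\cong H^{H|_{\hw}}$ that is natural in $H\in \pure(\cu,\au)$. As restriction is an equivalence, $\ca\mapsto H^{\ca}$ is its inverse.

3. Necessity is clear. Conversely, let $H$ vanish on all $\cu_{w=i}$ with $i\neq 0$. Since $w$ is bounded, it is enough to show that $H(M)=0$ for $M\in \cu_{[m,n]}$ whenever $m\le n$ and $0\notin [m,n]$. We use induction on $n-m$; the case $m=n$ is our assumption. For $m<n$ take an $m$-weight decomposition $X\to M\to Y$. Lemma \ref{lb}(2) gives $X\in \cu_{w=m}$ and $Y\in \cu_{[m+1,n]}$. Hence $H(X)=H(Y)=0$, and so $H(M)=0$.
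\end{proof}

\begin{rema}\label{rcred}
1. The formula for $\hg$ is not new. It is the composition of the restricted Yoneda functor $M\mapsto \cu(-,M)|_{\eu_0}$ with the right exact extension of $G$ to finitely presented functors; see \cite{freyd} and \cite[\S2]{krause}. The object $K$ in (\ref{ek}) is the weak pullback by which one constructs kernels of finitely presented functors. For $\eu=\cu$ our exactness argument is a case of the known fact that this extension is exact if $G$ preserves weak kernels. In the setting of $t$-structures, such compositions are studied by M. Saor\'{\i}n and J. \v{S}\v{t}ov\'{\i}\v{c}ek in \cite[\S4]{ss}.

The heart $\hw$ need not have weak kernels, and applying the construction once, directly from $\hw$ to $\cu$, does not give $H^{\ca}$ in general. The observation that makes our proof work is that the required weak pullbacks do exist for each of the two intermediate inclusions.

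2. The derivation of (\ref{ecell}) is the usual comparison of cellular homology with an ordinary homology theory. The same diagram chase appears in the proof of Lemma 2.4 of \cite{ks}, which gives Theorem \ref{tpure} for the category of twisted complexes over a negative differential graded category; the version for weighted categories is credited there to Bondarko. In that setting the existence of $H^{\ca}$ is supplied by the model. For a general $\cu$ existence is the main point, and here it comes from Proposition \ref{pext}.

3. We have used only the axioms TR1--TR3 and their standard consequences. So Theorems \ref{tcons} and \ref{tpure} remain valid if the octahedral axiom is not assumed.

4. Presentations also explain why pure functors detect weights. For $M\in \cu_{w\ge 0}$ we have $H^{\ca}(M)\cong \cok \ca(r)$ by Lemma \ref{lpres}(2). Assume that $\ca$ takes projective values and reflects split epimorphisms. If $H^{\ca}(M)=0$ then $\ca(r)$, and hence also $r$, is a split epimorphism. Thus $h=0$ and $M\in \cu_{w\ge 1}$. Iterating this argument one recovers Proposition 2.2.3(1) of \cite{bwc}.
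\end{rema}

\end{document}
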